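\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\x}{\mathbf{x}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\poly}{\operatorname{poly}}

\title{On Stable Behavior and the Most Influential Individuals Beyond Trees: A Graph-Minor Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Irfan and Ortiz showed that pure-strategy Nash equilibria (PSNE) of \emph{linear influence games} are easy to find on trees, NP-hard to find on bipartite graphs, and \#P-hard to count on stars. We determine the complexity of their problems on \emph{every} minor-closed class of networks. If the class omits some complete bipartite graph $K_{2,t}$, then (a) existence, extension, and uniqueness of PSNE are decidable in polynomial time; (b) counting has a deterministic fully polynomial-time approximation scheme; and (c) the most-influential-nodes problem is polynomial if the class also omits a fan, and NP-complete otherwise. On every other minor-closed class, existence is NP-complete and the most-influential-nodes problem is $\Sigma_2^p$-complete. \emph{Computationally}, the main tool is an algorithm for arbitrary networks whose exponent is the product of the treewidth and the local edge-connectivity. This exponent is optimal under the Exponential Time Hypothesis. \emph{Mathematically}, we show that excluding a $K_{2,t}$ minor makes the local edge-connectivity logarithmic.

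\medskip
\noindent{\small\textit{Keywords:} Linear Influence Games, Polymatrix Games, Graph Minors, Approximate Counting, Complexity Classification}
\end{abstract}

\section{Introduction}

A legislator deciding how to vote may weigh the positions of dozens of colleagues, following some and opposing others. Models of such behavior raise two basic questions. \emph{Which collective outcomes are stable? Whose choices suffice to single out one of them?} Both are computationally hard in general, so one looks for help in the structure of the network. The standard algorithms for games on networks pay exponentially for the number of neighbors of an individual, however, and individuals with many neighbors are often the ones of interest. This paper asks which networks remain tractable when neither the degrees nor the strengths of influence are bounded.

\subsection{Overview of the Model and the Known Results}

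In a \emph{linear influence game (LIG)}, each individual has two actions and chooses between them by comparing a weighted sum of the neighbors' actions with a threshold. The weights may be negative and asymmetric. The stable outcomes are the \emph{pure-strategy Nash equilibria (PSNE)}. A \emph{most influential set} for a desired PSNE is a smallest set of individuals whose actions distinguish it from every other PSNE.

\citet{IO} introduced LIGs and showed that they are equivalent to two-action polymatrix games. Their hardness theorem states that three existence questions are NP-complete, that uniqueness is co-NP-complete, and that counting is \#P-complete even on stars. They also gave an efficient algorithm for finding a PSNE on a tree, and an approximation algorithm for the most influential set that calls a counting subroutine. They asked whether counting can be approximated efficiently.

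\subsection{Overview of the Classification}

A class of graphs is \emph{minor-closed} if it is closed under deleting vertices, deleting edges, and contracting edges. Three families govern the complexity on such classes: the \emph{stars} $K_{1,t}$, the \emph{fans} $F_t$ (a path on $t$ vertices, plus one vertex adjacent to all of them), and the graphs $K_{2,t}$. Section~\ref{sec:model} defines the problems formally.

\begin{theorem}[Main Theorem]
\label{thm:main}
Every minor-closed class $\C$ is of exactly one of the following four kinds.
\begin{enumerate}
\item[I.] $\C$ omits some star (for example, disjoint unions of paths and cycles).
\item[II.] $\C$ contains all stars, but omits some fan and some $K_{2,t}$ (forests).
\item[III.] $\C$ contains all fans, but omits some $K_{2,t}$ (outerplanar graphs).
\item[IV.] $\C$ contains every $K_{2,t}$ (graphs of treewidth at most two, planar graphs).
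\end{enumerate}
The complexity of LIGs on graphs in $\C$ is as follows.
\begin{center}
\normalfont\small
\begin{tabular}{lcccc}
 & I & II & III & IV\\
\hline\hline
Existence (all three versions) & P & P & P & NP-complete\\
Uniqueness & P & P & P & co-NP-complete\\
Exact counting & FP & \#P-complete & \#P-complete & \#P-complete\\
Approximate counting & FP & FPTAS & FPTAS & NP-hard\\
Most influential nodes & P & P & NP-complete & $\Sigma_2^p$-complete\\
\end{tabular}
\end{center}
Here FPTAS means a deterministic fully polynomial-time approximation scheme.
\end{theorem}

\subsection{Our Contributions}

The \#P-completeness entries follow from the result of Irfan and Ortiz on stars, and counting on classes of kind I is routine. Our contributions are
\begin{enumerate}
\item an algorithm that finds and approximately counts PSNE on any graph with exponential factor $2^{O(k\lambda)}$, where $k$ is the treewidth and $\lambda$ is the largest number of edge-disjoint paths between two vertices (Theorem~\ref{thm:alg});
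\item the bound $\lambda\le t^2\log_2(2n)$ for $n$-vertex graphs without a $K_{2,t}$ minor (Lemma~\ref{lem:log});
\item hardness on the graphs $K_{2,t}$, optimality of the exponent $k\lambda$, and thresholds in terms of $k$ and $\lambda$ for classes that are not minor-closed (Theorem~\ref{thm:hard}); and
\item the three-way classification of the most-influential-nodes problem, including an exact polynomial-time algorithm on trees (Theorem~\ref{thm:mis}).
\end{enumerate}

\section{Background}

We place these results among earlier work on games, on dynamical systems, and on the techniques that we use.

\subsection{Connection to Graphical Games}

For two-action graphical games \citep{KLS} of treewidth $k$ and maximum degree $\Delta$, a PSNE can be found with exponential factor $2^{O(k\Delta)}$ \citep{GGS,DP}. \citet{LL} recently improved the constant in this exponent and proved lower bounds. \citet{JS} characterized the tractable classes of graphs of bounded in-degree. In these works the payoffs are tables, so the input already has size exponential in the degree. An LIG needs only two numbers per edge and one per vertex. For LIGs we replace $\Delta$ by $\lambda$, which is never larger and equals $1$ on a tree.

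\subsection{Connection to Boolean Dynamical Systems}

We take the framework of minor-closed classes from \citet{Kos} and \citet{HK}, who classified the existence and counting of fixed points in Boolean networks. With arbitrary local functions, the obstructions to deciding existence are the planar graphs when the functions are tables, and the stars when they are circuits. Their theorems concern classes of functions closed under composition, and so do not cover threshold functions given by weights. The boundary that we find for LIGs lies strictly between their two boundaries.

\subsection{Related Work on Counting and Graph Structure}

The rounding of cumulative counts in our algorithm comes from approximate knapsack counting \citep{GKM}, which already yields an FPTAS on stars. \citet{AIM} extended such rounding to acyclic queries with one additive inequality, and showed that two inequalities make approximation NP-hard. That weighted constraints can be hard at bounded treewidth is also known from \citet{PRSW}. Our reduction on $K_{2,t}$ uses the same two-inequality mechanism. An LIG has one inequality per player, and the task of our algorithm is to meet these one at a time.

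\citet{Kur} proved that every infinitely edge-connected graph has as a minor either the Farey graph or an infinitely branching tree with an added dominating vertex. Lemma~\ref{lem:log} is a finite, quantitative statement in the same spirit.

\section{Linear Influence Games}
\label{sec:model}

\subsection{The Model}

Graphs are finite, simple, and undirected. We use the actions $\{0,1\}$, which are equivalent to $\{-1,1\}$ by an affine change of variables.

\begin{definition}[LIG and PSNE]
An \emph{LIG on} $G=(V,E)$ gives each player $i\in V$ an influence function
\[
f_i(\x)=\sum_{j:\,ij\in E}w_{ji}x_j-b_i .
\]
Player $i$ is \emph{content} at $\x\in\{0,1\}^V$ if $(2x_i-1)f_i(\x)\ge0$. A \emph{PSNE} is a joint action at which all players are content.
\end{definition}

A player with $f_i(\x)=0$ is content with either action. Weights may be zero. Weights and thresholds are rationals written in binary, and after scaling we take them to be integers. We write $n=|V|$ and $L$ for the input length.

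\subsection{Problem Formulation}

We study the following problems of \citet{IO}.
\begin{itemize}
\item \emph{Existence.} Is there (a) a PSNE; (b) a PSNE in which designated players play $1$; (c) a PSNE in which at least a given number of players play $1$?
\item \emph{Uniqueness.} Is there at most one PSNE in which designated players play $1$? (Our algorithm and our hardness proof also apply to ``exactly one.'')
\item \emph{Counting.} How many PSNE are there?
\item \emph{Most influential nodes.} Given a PSNE $\x^*$, call $S\subseteq V$ \emph{forcing} if no other PSNE agrees with $\x^*$ on $S$. Is there a forcing set of at most a given size?
\end{itemize}
These problems lie in NP, co-NP, \#P, and $\Sigma_2^p$, respectively, directly from their definitions.

\subsection{Graph Parameters and Complexity Assumptions}

Let $\tw(G)$ be the treewidth of $G$. The \emph{local edge-connectivity} $\lambda(G)$ is the maximum, over $u\ne v$, of the number of edge-disjoint $u$--$v$ paths, or equivalently of the size of a minimum $u$--$v$ edge cut. We use four known facts.
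\begin{enumerate}
\item[(F1)] For connected $G$ one can compute in polynomial time a tree on $V$ such that deleting any tree edge $uv$ leaves the two sides of a minimum $u$--$v$ cut of $G$ \citep{GH}.
\item[(F2)] If $\tw(G)\le k$, a tree decomposition of width $O(k)$ can be found in time $2^{O(k)}\poly(n)$ \citep{RS}.
\item[(F3)] For $t\ge2$, a graph with no $K_{2,t}$ minor has treewidth at most $2t-2$ \citep{BLTT}.
\item[(F4)] A graph of treewidth $k$ has a square grid minor of side $k^{\Omega(1)}$ \citep{CC}.
\end{enumerate}
The Exponential Time Hypothesis (ETH) implies that satisfiability of 3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$ \citep{IPZ}. By \emph{nonuniform ETH} we mean that, for some $\delta>0$ and all large $m$, this problem has no Boolean circuit of size $2^{\delta m}$. Theorem~\ref{thm:main} uses neither assumption.

\section{Equilibria Computation in Linear Influence Games}

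We give the general algorithm, apply it to graphs with an excluded minor, and then turn to lower bounds.

\subsection{Graphs of Small Treewidth and Local Edge-Connectivity}

\begin{theorem}
\label{thm:alg}
Let $k,\lambda\ge1$, and consider an LIG on a graph with $\tw(G)\le k$ and $\lambda(G)\le\lambda$. Prescribe the actions of any set of players. Let $N_j$ be the number of PSNE that respect the prescription and in which exactly $j$ players play $1$. For $0<\varepsilon\le1$, one can compute integers $\tilde N_0,\dots,\tilde N_n$ with
\[
N_j/(1+\varepsilon)\le\tilde N_j\le N_j
\]
deterministically in time $2^{O(k\lambda)}\poly(L,1/\varepsilon)$.
\end{theorem}

\noindent\textit{Proof Sketch.}
We run a dynamic program on the Gomory--Hu tree of (F1). Each subtree meets the rest of the game through at most $2\lambda$ actions. The subtrees below a vertex $v$ interact along a minor of $G$, so a second dynamic program, of width $O(k)$, combines them. During that program the only inequality still to be checked is that of $v$, and a single inequality can be handled by rounding.

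\begin{proof}
Joining the components by bridges of weight zero, we may assume that $G$ is connected.

\medskip\noindent\textbf{1. Rounding.}
We work with Laurent polynomials $P=\sum p_{s,j}X^sY^j$ with nonnegative integer coefficients and $0\le j\le n$. Put
\[
P[\theta,j]=\sum_{s\ge\theta}p_{s,j},\qquad P^+=\sum_jP[0,j]\,Y^j .
\]
Call $\tilde P$ an \emph{$\alpha$-approximation} of $P$ if $P[\theta,j]/\alpha\le\tilde P[\theta,j]\le P[\theta,j]$ for all $\theta,j$. Addition and the map $P\mapsto P^+$ preserve $\alpha$-approximation. Since
\[
(PQ)[\theta,j]=\sum_{s,i}q_{s,i}\,P[\theta-s,j-i],
\]
an $\alpha$-approximation times a $\beta$-approximation is an $\alpha\beta$-approximation of the product.

Fix $0<\eta\le1$. To \emph{round} $P$, replace each positive $P[\theta,j]$ by the largest number $\lceil(1+\eta)^i\rceil$, $i\ge0$, that does not exceed it. The new values are integers, are nonincreasing in $\theta$, and drop only where the old values drop. They therefore define a $(1+\eta)$-approximation whose monomials are among those of $P$. If the coefficients of $P$ sum to $2^{O(n^2)}$, it has $O(n^3/\eta)$ terms.

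\medskip\noindent\textbf{2. The recurrence.}
Root the Gomory--Hu tree. Let $V_v$ be the vertex set of the subtree at $v$. Let $\partial_v$ consist of both endpoints of every edge of $G$ leaving $V_v$, so that $|\partial_v|\le2\lambda$. The graph $G[V_v]$ is connected: otherwise, moving a component that avoids $v$ to the other side would shrink a minimum cut.

For $\sigma\in\{0,1\}^{\partial_v}$, consider the assignments to $V_v$ that agree with $\sigma$, respect the prescription, and leave every player of $V_v$ content when the outside neighbors play $\sigma$. Let $Z_v(\sigma)$ be the polynomial whose coefficient of $Y^j$ counts those with $j$ ones. At the root this is $\sum_jN_jY^j$.

Fix $\sigma$, and an action $x_v$ compatible with $\sigma$ and the prescription. For each child $c$ of $v$, introduce a variable $\sigma_c\in\{0,1\}^{\partial_c}$. Call the family $(\sigma_c)$ \emph{consistent} if $\sigma$, $x_v$, and all the $\sigma_c$ agree wherever two of them are defined. Set
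\[
\ell_0=(2x_v-1)\Bigl(\sum_{u\notin V_v}w_{uv}\sigma(u)-b_v\Bigr),\qquad
\ell_c(\sigma_c)=(2x_v-1)\sum_{u\in V_c}w_{uv}\sigma_c(u),
\]
where $u$ ranges over neighbors of $v$. Player $v$ is content exactly when $\ell_0+\sum_c\ell_c(\sigma_c)\ge0$. An assignment to $V_v$ that agrees with $\sigma$ and $x_v$ determines a consistent family. Conversely, for a consistent family, assignments counted by the $Z_c(\sigma_c)$ combine into one that agrees with $\sigma$, because $\partial_v\cap V_c\subseteq\partial_c$. Hence
\begin{equation}
\label{eq:rec}
Z_v(\sigma)=\sum_{x_v}Y^{x_v}\Bigl(X^{\ell_0}\sum_{(\sigma_c)\text{ consistent}}\ \prod_cX^{\ell_c(\sigma_c)}Z_c(\sigma_c)\Bigr)^{+}.
\end{equation}

\medskip\noindent\textbf{3. Evaluating the inner sum.}
Let $H_v$ be the graph on the children of $v$ in which $c$ and $c'$ are adjacent when $G$ has an edge between $V_c$ and $V_{c'}$. The sets $V_c$ are disjoint and connected, so $H_v$ is a minor of $G$ and $\tw(H_v)\le k$.

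A vertex of $\partial_c\setminus V_c$ is $v$ itself, or lies in $\partial_v\setminus V_v$, or lies in $V_{c'}\cap\partial_{c'}$ for a neighbor $c'$ of $c$ in $H_v$. To check consistency, it is therefore enough to compare each $\sigma_c$ with $\sigma$, with $x_v$, and with its neighbors in $H_v$. So the inner sum in \eqref{eq:rec} is an unrestricted sum of a product of tables, one for each vertex and each edge of $H_v$.

Use (F2) to find an elimination order of $H_v$ of width $O(k)$. To eliminate $c$, multiply the tables that involve $\sigma_c$, two at a time, and sum over $\sigma_c$. At the end, multiply the remaining tables. Round every entry after each operation. Each table involves $O(k)$ variables, each with at most $4^\lambda$ values, and so has $2^{O(k\lambda)}$ entries.

\medskip\noindent\textbf{4. Error and running time.}
For fixed $\sigma$ and $x_v$ there are $O(n^2)$ table operations, and each table is consumed once. Suppose that the entries of each $Z_c$ are known within a factor $(1+\eta)^{e_c}$. Then those of $Z_v$ are obtained within $(1+\eta)^{e_v}$, where $e_v\le\sum_ce_c+O(n^2)$. The exponent at the root is $O(n^3)$, so $\eta=\varepsilon/(Cn^3)$ suffices for a constant $C$.

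The coefficients of any exact table entry sum to at most $4^{\lambda(G)n}2^n=2^{O(n^2)}$, and approximation does not increase this sum. The exponents of $X$ have $O(L)$ bits. Each operation on entries thus takes time $\poly(L,1/\varepsilon)$.
\end{proof}

Taking $\varepsilon=1/2$ tells us which $N_j$ vanish and whether $\sum_jN_j$ is zero, one, or larger. This decides existence and uniqueness. Prescribing actions one at a time then constructs a PSNE.

\subsection{Graphs Without a $K_{2,t}$ Minor}

Excluding $K_{2,t}$ does not bound $\lambda$ by a constant. Start with an edge $uv$ and, in each of $d$ rounds, build a triangle on every edge created in the previous round. This finite part of the Farey graph is outerplanar. It has $2^d+1$ vertices and $d+1$ edge-disjoint $u$--$v$ paths. We show that no faster growth is possible.

\begin{lemma}
\label{lem:log}
If $t\ge2$ and the $n$-vertex graph $G$ has no $K_{2,t}$ minor, then $\lambda(G)\le t^2\log_2(2n)$.
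\end{lemma}

\begin{proof}
Assume that $G$ is connected and fix $u\ne v$. We maintain a partition $V=A\cup U\cup B$ with $u\in A$ and $v\in B$. The graphs $G[A]$ and $G[B]$ will be connected, and each of $A$ and $B$ will have fewer than $t$ vertices with a neighbor in $U$. Initially $A=\{u\}$ and $B=\{v\}$.

Suppose that $U\ne\emptyset$. Delete the $A$--$B$ edges to obtain $G'$, and choose an inclusion-minimal $Z\subseteq U$ separating $A$ from $B$ in $G'$. Let $A'\supseteq A$ and $B'\supseteq B$ be the corresponding components of $G'-Z$. By minimality, each vertex of $Z$ has a neighbor in both. Contracting $A'$ and $B'$ gives a $K_{2,|Z|}$ minor, so $|Z|<t$.

By symmetry, assume that $|A'\setminus A|\le|U|/2$. Keep $A$, replace $U$ by $A'\setminus A$, and replace $B$ by $V\setminus A'$. The new $B$ is connected, since $B'\cup Z$ is connected and every further component of $G'-Z$ has a neighbor in $Z$. Every edge of $G'$ leaving $A'$ ends in $Z$. Thus only vertices of $Z$ join the new $B$ to the new $U$, and the invariant is preserved. Moreover, each new $A$--$B$ edge joins $Z$ to a vertex of $A$ that had a neighbor in the old $U$. There are at most $(t-1)^2$ such edges.

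After at most $\log_2(2n)$ rounds, $U$ is empty. Then $(A,B)$ is a $u$--$v$ cut with at most $1+(t-1)^2\log_2(2n)\le t^2\log_2(2n)$ edges.
\end{proof}

\begin{corollary}
\label{cor:easy}
On graphs with no $K_{2,t}$ minor, the algorithm of Theorem~\ref{thm:alg} runs in time $n^{O(t^3)}\poly(L,1/\varepsilon)$. For fixed $t$, exact counting takes polynomial time on graphs with no $K_{1,t}$ minor.
\end{corollary}

\begin{proof}
The first claim follows from (F3) and Lemma~\ref{lem:log}. A graph with no $K_{1,t}$ minor has no $K_{2,t}$ minor, and its degrees are below $t$. Each polynomial in the algorithm then has at most $2^t$ distinct exponents of $X$, so we can omit the rounding.
\end{proof}

\subsection{Hardness Results}

The next theorem collects our lower bounds for equilibria. Part~1 shows that Corollary~\ref{cor:easy} reaches every minor-closed class on which existence is tractable, unless $\mathrm P=\mathrm{NP}$. Parts~2 and~3 concern the two parameters of Theorem~\ref{thm:alg}.

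\begin{theorem}
\label{thm:hard}
\begin{enumerate}
\item On the graphs $K_{2,t}$, all three existence questions are NP-complete, uniqueness is co-NP-complete, and approximating the number of PSNE within any factor is NP-hard.
\item Given a 3-CNF formula with $m$ clauses and any $1\le k\le m$, one can construct in polynomial time an LIG with $\tw(G)\le2k$ and $\lambda(G)=O(m/k)$ that has a PSNE if and only if the formula is satisfiable. Under ETH, the exponent in Theorem~\ref{thm:alg} therefore cannot be $o(k\lambda)$.
\item Assume nonuniform ETH, and let $\C$ be any class of graphs. Running times below omit a factor $\poly(L)$.
\begin{enumerate}
\item Existence on $\C$ is decidable in time $2^{n^{o(1)}}$ if and only if $\tw$ and $\lambda$ are both $n^{o(1)}$ on $\C$.
\item If $\C$ is closed under subdividing edges, existence is decidable in time $2^{(\log n)^{O(1)}}$ if and only if $\tw$ and $\lambda$ are both $(\log n)^{O(1)}$ on $\C$.
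\item If $\C$ is closed under subdividing edges and has bounded treewidth, existence is in P if and only if $\lambda=O(\log n)$ on $\C$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent\textit{Proof Sketch.}
Two players who are forced to play $1$ can check a whole system of linear equations. This gives parts~1 and~2. For part~3, large treewidth gives room for a Boolean circuit, and many suitably arranged paths can carry a subset sum from one vertex to another. Subdividing edge-disjoint paths produces this arrangement directly. Without subdivision, we find it by repeatedly passing to a much smaller subgraph.

\subsection*{Complete Proofs of Hardness Results}

\begin{lemma}
\label{lem:eq}
Consider a system of integer linear equations in $N$ binary variables, divided into $k$ groups. One can construct in polynomial time an LIG with a player for each variable, and two \emph{hubs} and two \emph{guards} for each group. Its PSNE are exactly the solutions of the system, with the hubs playing $1$ and the guards playing $0$. Every edge joins a hub to its own guard or to a variable occurring in its group. For $k=1$, the game is on $K_{2,N+2}$.
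\end{lemma}

\begin{proof}
Multiply the $i$th equation of a group by $M^i$ and add. Here the integer $M$ exceeds the sum of the absolute values of the coefficients and the constant in each equation. The resulting equation $a\cdot\x=T$ has the same binary solutions, because the first nonzero residual would have to be divisible by $M$.

Give each variable player the influence function $0$. Take $K>|T|+\sum_j|a_j|$. For hubs $u,v$ and guards $u',v'$, set
\[
f_u=a\cdot\x-T+Kx_{u'},\quad f_v=T-a\cdot\x+Kx_{v'},\quad f_{u'}=1-2x_u,\quad f_{v'}=1-2x_v .
\]
At a PSNE, $x_u=0$ would give $x_{u'}=1$ and $f_u>0$, a contradiction. So $x_u=1$ and $x_{u'}=0$, and likewise for $v$. Both hubs are then content exactly when $a\cdot\x=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}, parts 1 and 2]
Let $\psi$ be a 3-CNF formula, with repeated literals allowed. Take a binary variable $g$, variables $y_i,\bar y_i$ for the literals, and two slack variables $s_C,s'_C$ for each clause $C=(\ell_1\vee\ell_2\vee\ell_3)$. Impose
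\begin{equation}
\label{eq:sat}
y_i+\bar y_i=g,\qquad \ell_1+\ell_2+\ell_3+s_C+s'_C=3g .
\end{equation}
The only solution with $g=0$ is zero. The solutions with $g=1$ project onto the satisfying assignments of $\psi$.

Substitute $g=1$ and apply Lemma~\ref{lem:eq} with one group. The game has a PSNE exactly when $\psi$ is satisfiable. A hub plays $1$ in every PSNE, so the other two existence questions are also hard. Any multiplicative approximation of the count decides existence. If instead we leave $g$ free and designate a hub, the PSNE is unique exactly when $\psi$ is unsatisfiable. This proves part~1.

For part~2, replace the occurrences of each variable by copies linked in a cycle of implications. The formula still has $O(m)$ clauses, and each variable occurs $O(1)$ times. Substitute $g=1$, divide \eqref{eq:sat} into $k$ groups of $O(m/k)$ equations, and apply Lemma~\ref{lem:eq}. The $2k$ hubs cover all edges, so $\tw(G)\le2k$. All degrees are $O(m/k)$, and hence so is $\lambda(G)$.
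\end{proof}

For part~3, say that a graph $G$ \emph{hosts $m$ clauses} if there is a circuit of size $\poly(n)$ that converts any 3-CNF formula with $m$ clauses into an LIG on $G$ having a PSNE exactly when the formula is satisfiable. The polynomial is the same for all $G$. In the constructions below, unused players have $f=-1$ and influence nobody. A player \emph{copies} a neighbor $i$ if its influence function is $2x_i-1$.

\begin{lemma}
\label{lem:grid}
Every graph of sufficiently large treewidth $k$ hosts $k^{\Omega(1)}$ clauses.
\end{lemma}

\begin{proof}
Using planar crossover circuits \citep{Gol}, convert the formula into a planar circuit of polynomial size with AND, NOT, and copying gates, and with total degree at most three at each node. Give the inputs $f=0$, and implement the gates by thresholds without ties. Attach a path $o,y,z$ to the output $o$, with $f_y=1-2x_o-2x_z$ and with $z$ copying $y$. The players $y$ and $z$ can both be content exactly when $x_o=1$.

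This planar graph can be laid out in polynomial time in a grid of side $\poly(m)$ \citep{Val}. Hardwire a grid minor of $G$ given by (F4). If $m\le k^c$ for a small constant $c>0$, we obtain our graph as a minor of $G$. Since its degrees are at most three, we obtain a subdivision of it in $G$. Let the subdividing vertices copy their predecessors, and let the first vertex after $y$ take the role of $z$.
\end{proof}

A \emph{relay system} is a family of simple $u$--$v$ paths, with $u\ne v$, together with a set $H\supseteq\{u,v\}$. We require that the paths are vertex-disjoint outside $H$ and use no edge with both ends in $H$. Let $\rho(G)$ be the largest number of paths in a relay system.

\begin{lemma}
\label{lem:relay}
Every graph with $\rho(G)$ sufficiently large hosts $\Omega(\rho(G))$ clauses.
\end{lemma}

\begin{proof}
Combine the equations \eqref{eq:sat} with $g=1$ as in Lemma~\ref{lem:eq}. This gives a subset-sum instance with nonnegative integers $a_1,\dots,a_r$ and target $T\ge0$, where $r=O(m)$ and all numbers have $O(m)$ bits.

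Take relay paths $P_0,\dots,P_r$, directed from $u$ to $v$. For $i\ge1$, deleting $H$ divides $P_i$ into segments. The first vertex of a segment following $h\in H$ gets $f=x_h-1$. Each later vertex of the segment copies its predecessor. For $h\in H$, let $\mathrm{in}(h)$ be the sum of $a_ix_p$ over the paths $P_i$, $i\ge1$, on which $h$ has a predecessor $p$. Define $\mathrm{out}(h)$ in the same way using successors. As exceptions, put $\mathrm{in}(u)=\mathrm{out}(v)=T$. Set
\[
f_h=2\bigl(\mathrm{in}(h)-\mathrm{out}(h)\bigr)+1 .
\]
Finally, let $v'$ precede $v$ on $P_0$, set $f_{v'}=1-2x_v$, and add $2Tx_{v'}$ to $f_v$.

Consider a PSNE. If $x_h=0$ for some $h\in H\setminus\{v\}$, then $\mathrm{out}(h)=0$ and $f_h>0$. If $x_v=0$, then $x_{v'}=1$ and $f_v>0$. So all of $H$ plays $1$, $x_{v'}=0$, and $\mathrm{in}(h)\ge\mathrm{out}(h)$ for all $h$. Actions are constant on each segment, so the differences $\mathrm{in}(h)-\mathrm{out}(h)$ sum to zero. Hence $\mathrm{out}(u)=T$, which solves the instance. Conversely, given a solution, let $H$ and the segments of the selected paths play $1$, and let everyone else play $0$. This is a PSNE.
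\end{proof}

\begin{lemma}
\label{lem:descent}
Let $R=1+\max\{1,\tw(G),\rho(G)\}$. Then $\lambda(G)\le(10R^2)^j\,n^{1/j}$ for every integer $j\ge1$.
\end{lemma}

\begin{proof}
Put $Q=10R^2$. We claim that any subgraph $G'$ with $n'$ vertices and $\ell=\lambda(G')\ge Q$ contains a subgraph with at most $Qn'/\ell$ vertices and local edge-connectivity at least $\ell/Q$.

Take $\ell$ edge-disjoint simple $u$--$v$ paths in $G'$. Let $H$ be the set of vertices lying on more than $\ell/(2R)$ of them, and suppose that $|H|\le\ell/(2R)$. By the treewidth bound, $H$ spans at most $R|H|\le\ell/2$ edges. Delete those edges. At least $\ell/2$ paths survive, so separating $u$ from $v$ by vertices outside $H$ takes at least $R$ vertices. The max-flow min-cut theorem, with unit capacities on the vertices outside $H$ only, gives a relay system of $R$ paths. This contradicts $\rho(G)<R$. Hence $|H|>\ell/(2R)$.

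Let $s=\lfloor\ell/(4R^2)\rfloor\ge\ell/(8R^2)$, and root a tree decomposition of $G'$ with bags of size at most $R$. Repeatedly mark a lowest node whose subtree contains more than $n'/s$ remaining vertices, and remove those vertices. This marks at most $s$ nodes. Closing under lowest common ancestors gives at most $2s$ marked nodes, and each unmarked component of the tree then has at most two marked neighbors. Let $W$ be the union of the marked bags. Each component $D$ of $G'-W$ has $|D|\le n'/s$ and a neighborhood $N(D)$ of size at most $2R$.

Since $|W|\le2sR<|H|$, some such $D$ contains a vertex $h\in H$. Choose $w\in\{u,v\}\setminus\{h\}$. Follow each path through $h$ toward $w$ until it first reaches $N(D)\cup\{w\}$. At least $\ell/(2R(2R+1))\ge\ell/Q$ of these subpaths end at the same vertex. They lie in $D\cup N(D)$, which has at most $8R^2n'/\ell+2R\le Qn'/\ell$ vertices because $n'\ge\ell$. This proves the claim.

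If $\lambda(G)<Q^j$, the lemma is immediate. Otherwise we can apply the claim $j$ times, which gives $1\le n\,(Q^j/\lambda(G))^j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}, part 3]
Theorem~\ref{thm:alg} gives all three algorithms. For each converse, it suffices to find graphs in $\C$ that host $m\to\infty$ clauses and on which the proposed running time is $2^{o(m)}$. Composing the hosting circuits with the algorithm then contradicts nonuniform ETH.

For (a), suppose that $\max\{\tw,\lambda\}\ge n^\varepsilon$ on infinitely many graphs in $\C$. Lemma~\ref{lem:descent} with $j=\lceil2/\varepsilon\rceil$ gives $\max\{\tw,\rho\}=n^{\Omega(1)}$ on them. By Lemmas~\ref{lem:grid} and~\ref{lem:relay}, they host $n^{\Omega(1)}$ clauses.

For (b) and (c), let $G^\circ\in\C$ be obtained from $G\in\C$ by subdividing each edge once. It has at most $n^2$ vertices, and taking $H=V(G)$ shows that $\rho(G^\circ)\ge\lambda(G)$. If $\tw$ or $\lambda$ is not polylogarithmic, the same two lemmas give graphs hosting $(\log n)^{\omega(1)}$ clauses. If $\lambda$ is not $O(\log n)$, Lemma~\ref{lem:relay} gives graphs hosting $\omega(\log n)$ clauses.
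\end{proof}

\section{Computing the Most Influential Nodes}

The greedy algorithm of \citet{IO} has a ratio logarithmic in the number of PSNE, and its counting subroutine is \#P-hard already on stars. We now determine the minor-closed classes on which an optimal set can be computed efficiently.

\begin{theorem}
\label{thm:mis}
\begin{enumerate}
\item For fixed $t$, a minimum forcing set can be found in polynomial time on graphs with neither an $F_t$ minor nor a $K_{2,t}$ minor.
\item The most-influential-nodes problem is NP-hard on fans.
\item It is $\Sigma_2^p$-hard on the graphs $K_{2,t}$.
\end{enumerate}
\end{theorem}

\noindent\textit{Proof Sketch.}
In part~1, each vertex has bounded degree within each block. The possibly many blocks hanging from a vertex can be summarized by two numbers. In part~2, the center of a fan compares two sums, and every small forcing set must leave each input number in at least one of them. In part~3, the forcing set selects the values of the existential variables of a quantified formula.

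\begin{proof}[Proof of part 1]
Relabel actions so that $\x^*=\mathbf0$. Then $b_v\ge0$ for every $v$. Components can be treated separately, so assume that $G$ is connected. By (F3), its treewidth is bounded.

Recall that a \emph{block} is a maximal 2-connected subgraph or a bridge. Suppose that $v$ has $d$ neighbors in a block $B$. Contract the connected graph $B-v$ onto these neighbors. The result has no vertex of degree at least $t$, which would give a $K_{2,t}$ minor. It also has no path on $t$ vertices, which would give an $F_t$ minor. Hence $d\le t^t$.

\medskip\noindent\textbf{Pieces and types.}
Fix a root vertex. The \emph{top} of a block is its vertex nearest the root. For a vertex $v$, let $D_v$ consist of $v$ and all vertices that it separates from the root. Let $I_v$ consist of $v$ and its neighbors in the unique block in which $v$ is a non-top vertex. For the root, put $D_v=V$ and $I_v=\{v\}$. For a block $B$ with top $v$, let $D_B=\bigcup_{u\in B-v}D_u$, and let $I_B$ consist of $v$ and its neighbors in $B$. We call vertices and blocks \emph{pieces}. For each piece $P$, the set $I_P$ has bounded size and contains every outside neighbor of $D_P$.

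Let $S\subseteq D_P$. A \emph{local equilibrium} is an assignment to $D_P\cup I_P$ that vanishes on $S$ and leaves the players of $D_P$ content. The zero assignment is always one. The \emph{trace} of a local equilibrium is its restriction to $I_P$, together with a flag that equals $1$ exactly when it is nonzero on $D_P$. The \emph{type} $\tau(S)$ is the set of all traces. Each piece has a bounded number of types.

Call $S$ \emph{viable} if it is the intersection of $D_P$ with a forcing set. Working upward, we compute for each piece a list of sets with their types, keeping one smallest set found for each type. We maintain the following property:
\begin{quote}
$(*)$ For every viable $S$, the list contains a set $S'$ with $|S'|\le|S|$ and $\tau(S')\subseteq\tau(S)$.
\end{quote}
At the root, a set is forcing exactly when its type contains only the zero trace. So $(*)$ yields a minimum forcing set.

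\medskip\noindent\textbf{Case I: a block $B$ with top $v$.}
Choose a listed set $S_u$ for each $u\in B-v$. The type of their union is obtained from the assignments to $B$, with one flag for each $u$, that induce a member of $\tau(S_u)$ for every $u$. We restrict such an assignment to $I_B$ and take the OR of the flags. This operation is monotone in the types $\tau(S_u)$. Since viable sets restrict to viable sets, a smallest union of each type gives $(*)$.

To find these unions, take a tree decomposition of $B$ of bounded width. Add to each bag the set $I_B$ and the neighbors in $B$ of the bag's original vertices. The result is still a tree decomposition of bounded width. Root it, and assign each $u$ to one bag containing $I_u$.

For a choice of the sets $S_u$ assigned within a subtree, define its \emph{state} to be the set of pairs (assignment to the top bag, OR of the flags) that extend to satisfy the constraints $\tau(S_u)$ of that subtree. There are boundedly many states. The state at a node is determined by the states of its children and the sets chosen at the node. We merge these one at a time, keeping a choice of least total size for each state. The state at the root of the decomposition determines the type of the union.

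\medskip\noindent\textbf{Case II: a vertex $v$.}
Let $B_1,\dots,B_r$ be the blocks with top $v$. A trace for $B_j$ determines its \emph{contribution} $\sum_{u\in I_{B_j}-v}w_{uv}x_u$ to $f_v$. For $S_j\subseteq D_{B_j}$, define
\begin{align*}
\mu(S_j)&=\text{the largest contribution of a trace with }x_v=1,\\
\nu(S_j)&=\text{the smallest contribution of a trace with }x_v=0\text{ and flag }1,
\end{align*}
with $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$.

If $\nu(S_j)\le0$, extend a witnessing local equilibrium by zeros. Player $v$ is content because $b_v\ge0$, and the other players outside $D_{B_j}$ see only zeros. This is a nonzero PSNE supported in $D_{B_j}\setminus S_j$, so $S_j$ is not viable. Shrinking a type cannot decrease $\nu$ or increase $\mu$. We may therefore discard the listed sets with $\nu\le0$ without losing $(*)$.

Choose sets $S_j$ with $\nu(S_j)>0$, and choose whether to add $v$ to their union. Put $\nu=\min_j\nu(S_j)$. Put $\mu=-\infty$ if $v$ is added, and $\mu=\sum_j\mu(S_j)$ otherwise. Given actions on $I_v-v$, write $y=\sum_{u\in I_v-v}w_{uv}x_u-b_v$. The type of the resulting set contains the corresponding trace with
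\[
\begin{array}{lll}
x_v=1\text{ and flag }1&\text{if and only if}&y+\mu\ge0,\\
x_v=0\text{ and flag }0&\text{if and only if}&y\le0,\\
x_v=0\text{ and flag }1&\text{if and only if}&y+\nu\le0 .
\end{array}
\]
The last line holds because every nonzero block contributes positively, so the least total uses exactly one of them. Thus the type depends only on $\mu$ and $\nu$, and it can only shrink when $\mu$ decreases or $\nu$ increases.

The total size and $\nu$ each take $O(n)$ values over choices of listed sets. Process $B_1,\dots,B_r$ in order, keeping for each pair (size, $\nu$) a choice with least $\mu$. Then try both options for $v$ and keep a smallest set of each type. This takes polynomial time and preserves $(*)$.
\end{proof}

\begin{proof}[Proof of part 2]
We reduce from \textsc{Partition} \citep{Kar}: given positive integers $a_1,\dots,a_r$ with sum $2T$, where $T$ is an integer, decide whether some subset has sum $T$. The fan has center $z$ and path
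\[
s_0,\ p_1,\ c_1,\ h_1,\ d_1,\ q_1,\ s_1,\ \dots,\ s_{r-1},\ p_r,\ c_r,\ h_r,\ d_r,\ q_r,\ s_r,\ g .
\]
We use a player's name for its action. The influence functions are
\begin{align*}
f_{s_i}&=z-1, & f_g&=2z-1,\\
f_{p_i}&=c_i-s_{i-1}, & f_{q_i}&=d_i+s_i-z,\\
f_{c_i}&=2(h_i-p_i)+z-1, & f_{d_i}&=2(h_i-q_i)+z-1,\\
f_{h_i}&=z-c_i-d_i,
\end{align*}
and
\[
f_z=\sum_ia_i(p_i+q_i)-8T\sum_ih_i-4T(s_0-s_r)-(T+1)g .
\]
The zero joint action is a PSNE. We ask whether it has a forcing set $S$ of size at most $r$.

\medskip\noindent\textbf{Equilibria with $z=0$.}
Here $g$ and all the $s_i$ are $0$. If $c_i=1$, then $h_i=1$, which requires $c_i=0$. So $c_i=0$, and likewise $d_i=0$. These two players are content only if $h_i\le p_i$ and $h_i\le q_i$. If all $h_i=0$, then $f_z\le0$ forces all $p_i=q_i=0$. Hence in every nonzero PSNE with $z=0$, some triple $\{p_i,h_i,q_i\}$ plays all ones. Conversely, ones on a single triple and zeros elsewhere form a PSNE.

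It follows that $S$ must consist of exactly one player from each triple. Every such set excludes all nonzero PSNE with $z=0$.

\medskip\noindent\textbf{Equilibria with $z=1$.}
Here $g=1$ and $f_z\ge0$. The first and third terms of $f_z$ are each at most $4T$, so all $h_i=0$. Since $h_i$ is content, $c_i+d_i\ge1$. If $c_i=1$, then $p_i=0$, and so $s_{i-1}=1$. If $d_i=1$, then $q_i=0$, and so $s_i=0$. Therefore
\[
s_{i-1}\ge c_i\ge1-d_i\ge s_i\qquad(1\le i\le r).
\]
If $s_0>s_r$, then $f_z<0$. So all these inequalities are equalities, and there are two possibilities.
\begin{itemize}
\item All $s_i=c_i=0$ and $d_i=1$. Then all $q_i=0$, and the path players are content for arbitrary $p_i$.
\item All $s_i=c_i=1$ and $d_i=0$. Then all $p_i=0$, and the path players are content for arbitrary $q_i$.
\end{itemize}
In both cases $z$ is content exactly when $\sum_ia_i(p_i+q_i)\ge T+1$. A set $S$ with one player from each triple is thus forcing if and only if
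\[
\sum_{i:\,p_i\notin S}a_i\le T\qquad\text{and}\qquad\sum_{i:\,q_i\notin S}a_i\le T .
\]
Each $a_i$ occurs in at least one sum, and occurs in both if $h_i\in S$. So the two inequalities hold exactly when $S$ contains no $h_i$ and splits the numbers equally.
\end{proof}

\begin{proof}[Proof of part 3]
Given a 3-CNF formula $\psi$ and a number $r$, it is $\Sigma_2^p$-complete to decide whether some assignment to its first $r$ variables has no satisfying extension \citep{Sto}. Add to \eqref{eq:sat} binary variables $p_i,q_i$ and the equations
\[
p_i-q_i=y_i-\bar y_i\qquad(1\le i\le r).
\]
Apply Lemma~\ref{lem:eq} with one group. Let $\x^*$ be the PSNE given by the zero solution, and ask for a forcing set of size at most $r$.

In the solutions with $g=0$, the values $p_i=q_i$ are arbitrary and all other variables vanish. So the set must consist of exactly one of $p_i,q_i$ for each $i$. Any such set excludes all nonzero solutions with $g=0$. When $g=1$, we have $(p_i,q_i)=(y_i,\bar y_i)$. Selecting $p_i$ therefore fixes $y_i=0$, and selecting $q_i$ fixes $y_i=1$. The set is forcing exactly when this partial assignment has no satisfying extension.
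\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $F_t$ and $K_{2,t}$ contain $K_{1,t}$, so the four kinds are exhaustive and mutually exclusive. If a minor-closed class omits a graph, none of its members has that graph as a minor. Corollary~\ref{cor:easy} and Theorem~\ref{thm:mis}(1) therefore give all the algorithms in the table. For kind III, Theorem~\ref{thm:alg} and Corollary~\ref{cor:easy} test in polynomial time whether a given set is forcing, which puts the most-influential-nodes problem in NP. Counting on stars is \#P-complete \citep{IO}. The remaining lower bounds are Theorem~\ref{thm:hard}(1) and parts~2 and~3 of Theorem~\ref{thm:mis}.
\end{proof}

\section{Conclusion}

On minor-closed classes, stars make exact counting hard, fans make the selection of influential nodes hard, and the graphs $K_{2,t}$ make even the existence of a stable outcome hard. These are the only obstructions. The equivalence between LIGs and two-action polymatrix games preserves the graph, so the classification holds for those games too.

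We leave three questions open. First, for completely arbitrary classes we have located only the threshold for time $2^{n^{o(1)}}$. We do not know whether parts 3(b) and 3(c) of Theorem~\ref{thm:hard} hold without closure under subdivision. Second, we have not determined the best dependence on $t$ in Corollary~\ref{cor:easy}. Third, on classes of kind III, where a minimum forcing set is NP-hard to find, it would be useful to know whether there is a polynomial-time approximation scheme.

\end{document}
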